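\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\let\epsilon=\varepsilon
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EMD}{\mathrm{EMD}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ctr}{\mathrm{ctr}}
\newcommand{\dip}{\mathrm{dip}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\en}[1]{\|#1\|_{\mathrm{E}}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\tw}{\widetilde{\omega}}

\title{Robust Set Reconciliation to Within $1+\epsilon$ via Quadtree Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alice and Bob each hold $n$ points of $[\Delta]^d$. After one message from Alice, Bob must output a set that is close to hers in earth mover's distance. The benchmark is the distance between the original sets once $k$ outliers are removed from each. Mitzenmacher and Morgan gave an $O(\log n)$ approximation, and asked what is possible if computation is not limited.

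We show that every fixed ratio $1+\epsilon$ is achievable with $k(d\,\poly\log n+n^{o(1)})\log^2(nd\Delta)$ bits, for $\ell_p$ with $1<p\le2$ in any dimension. The same holds for $\ell_1$ in polylogarithmic dimension. This protocol does not run in polynomial time. For Hamming space we give a separate, polynomial time, $(1+\epsilon)$ approximation.
\end{abstract}

\section{Introduction}

\paragraph{Set reconciliation.} Two parties whose sets differ in only a few elements can synchronize them with communication proportional to the size of the difference \cite{MTZ}. This is of little help when the elements are noisy measurements, since two copies of the same data may then have no element in common.

\paragraph{Robust set reconciliation.} Chen, Konrad, Yi, Yu and Zhang \cite{CKYYZ} proposed a geometric version of the problem. Alice holds $S_A$ and Bob holds $S_B$, each consisting of $n$ points of $([\Delta]^d,\ell_p)$. Bob is to find $n$ points $S_B'$ with
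\[\EMD(S_A,S_B')\le C\cdot\EMD_k(S_A,S_B),\]
where $\EMD_k$ is the cost of the cheapest matching that leaves out $k$ points of each party. They obtained $C=O(d)$. Mitzenmacher and Morgan \cite{MM} obtained $C=O(\log n)$ for $\ell_1$ and $\ell_2$, with one message of $O(kd\log(n\Delta)\log(nd\Delta))$ bits. Any finite $C$ forces exact recovery when the sets differ in $k$ points, so $\Omega(kd\log\Delta)$ bits are necessary once $\Delta^d\ge n^2$.

\paragraph{An approximation scheme.} Mitzenmacher and Morgan consider only polynomial time protocols, and they leave open what can be done otherwise. We show that $C$ can then be brought arbitrarily close to $1$. For fixed $\epsilon>0$ and $1<p\le2$, Theorem~\ref{thm:main} gives $C=1+\epsilon$ with one message of
\[O\Big(k\big(d\log^9n+2^{O((\log n\log\log n)^{3/4})}\big)\log^2(nd\Delta)\Big)\]
bits. This is linear in $k$ and within a factor $n^{o(1)}\log^2(nd\Delta)$ of the lower bound. When $n=\poly(d)$ the gap is polylogarithmic. For $\ell_1$ the overhead is $n^{o(1)}$ as long as $\log d=o(\log^{1/3}n)$.

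A ratio close to $1$ requires more than locating the outliers approximately. Many tiny displacements, strung along a curve, can look at every coarse resolution just like one point that has moved a long way. Whether Bob should move such a point depends on how the displacements fit together at all the finer scales. Our protocol finds this out by sampling.

\paragraph{Small grids.} On small grids a much simpler method works. Theorem~\ref{thm:small} gives $C=1+\epsilon$ in polynomial time for every $p$ and $d$, with communication linear in $\Delta$. In Hamming space it uses $O(\epsilon^{-1}kd\log(2d)\log(nd))$ bits. For constant $\epsilon$ and $d\le\poly(n)$, this is within the bound that \cite{MM} need for an $O(\log n)$ approximation.

\subsection{Related Work}

The closest works are \cite{CKYYZ} and \cite{MM}. Like the first, we reconcile the cell counts of a randomly shifted quadtree. From the second we take the idea of summing points within a hash bucket, so that nearby pairs almost cancel.

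Sparse recovery of nonnegative vectors under the planar earth mover's distance was studied by Indyk and Price \cite{IP} and by Backurs et al.\ \cite{BIPRW}. The latter reduce sparse recovery in a norm to sketching that norm, also with an inefficient decoder. That route inherits the distortion of the sketch, and the small sketches of \cite{AIK,CJLW} for high dimensional earth mover's distance lose at least a logarithmic factor. We never estimate the distance itself. We replace the instance by a pruned one, whose cost may be quite different, but which nearly preserves the \emph{differences} between the costs of Bob's options.

Several of our tools are adapted from elsewhere. Portals come from Arora \cite{Arora}, and our random partition is that of \cite{CKR} with the analysis of \cite{FRT}. Sherman \cite{Sherman} applied first order methods to transportation through a multiscale decomposition. Our iteration is a variant of the stochastic primal--dual method of Chambolle et al.\ \cite{CERS}. It uses optimistic updates \cite{RS} and a potential that tracks a running maximum, in the manner of Az\'ema and Yor \cite{AY}. Zhang and Jaillet \cite{ZJ} simulate gradient steps on a scenario tree by recursive sampling, at a cost exponential in the number of steps. We update the scales in random order, which makes the cost exponential only in roughly the square root of that number.

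Section~\ref{sec:small} uses hash trees \cite{Merkle}, much as in one round file synchronization \cite{IMS}. Exact reconciliation of sets whose differences are clustered in Hamming space is studied in \cite{GF}.

\section{Preliminaries / Techniques Used}

Protocols use public coins, point sets may contain repeated points, $1\le k\le n$, and logarithms are base $2$. Except in Section~\ref{sec:small}, $\epsilon$ is a small fixed constant and $n$ is large in terms of $\epsilon$ and $p$; otherwise Alice sends her whole set. It suffices to prove a ratio of $1+O(\epsilon)$. We write $r=\EMD_k(S_A,S_B)$. The constants in $O(\epsilon)$, $O(r)$ and $O(\epsilon r)$ are absolute, and all others may depend on $\epsilon$ and $p$.

\subsection{Flows and Quadtrees}

Measures are signed and finitely supported. A \emph{flow} for a measure $\nu$ of total mass zero is a family of arcs $x\to y$ with nonnegative weights such that $\nu$ is the weighted sum of the measures $\delta_y-\delta_x$. The norm $\en\nu$ is the least weighted $\ell_1$ length of a flow for $\nu$. By duality it is the maximum of $\ip{f,\nu}$ over $1$-Lipschitz $f$. An integer measure has an optimal flow made of unit arcs. The $\ell_1$ earth mover's distance between two sets is the norm of the difference of their counting measures.

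In a uniformly shifted grid of half-open cubes of side $R$,
\begin{equation}\label{eq:grid}
\Pr[x,y\text{ lie in different cells}]\le\|x-y\|_1/R,\qquad \E\|\bar x-\bar y\|_1=\|x-y\|_1,
\end{equation}
where $\bar x$ is the lowest corner of the cell of $x$. We call this point \emph{the} corner of the cell. Both statements follow coordinate by coordinate.

A \emph{quadtree} starts from such a grid of side $R_0$, whose cells are the \emph{roots}. Its cells at level $a$ are their dyadic subcubes of side $R_a=2^{-a}R_0$. A cell $c$ has side $R_c$ and center $\ctr(c)$.

\subsection{Exact Reconciliation}

\begin{fact}[\cite{MTZ}]\label{fact:exact}
For sets in a universe of size $u$, a message of $O(t\log u)$ bits lets Bob recover Alice's set in polynomial time whenever the symmetric difference has size at most $t$.
\end{fact}

We call $t$ the \emph{capacity}. With an added $O(\log n)$ bit fingerprint, Bob either recovers the right set or reports failure, except with probability $n^{-2}$. A multiset is handled by replacing $m$ copies of $x$ with $(x,1),\dots,(x,m)$.

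\section{Earth Mover's Distance}

\begin{definition}
For two sets of $n$ points, $\EMD_k$ is the least total length of a matching of $n-k$ points of one set with $n-k$ points of the other, and $\EMD=\EMD_0$.
\end{definition}

We describe the protocol for $\ell_1$ with $\log d\le\log^{1/3}n$. The other norms reduce to this case. Put
\[b=\lceil2\log(d\log n)\rceil,\qquad X=2^b,\qquad \Xi=2^{(b\log n)^{3/4}},\qquad A_0=\lceil\log n\rceil,\qquad A=A_0+b.\]
We often use that $b=O(\log^{1/3}n)$, that $dA=O(\sqrt X)$, and that $X=\Xi^{o(1)}$.

Bob groups the roots of a quadtree into \emph{pieces}, and lets mass enter or leave a piece only at a few \emph{portals}. For each piece and each way of loading its portals, he estimates the cost of matching the rest of the piece in the pruned instance. He then picks the cheapest combination. Alice supplies a \emph{record} for each cell of a random family $\mathcal N$, in which small cells are rare. Algorithm~\ref{alg:main} gives the protocol, and the lemmas below define its components.

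\begin{algorithm}[ht]
\caption{EMD Protocol}\label{alg:main}
\begin{itemize}
\item Alice sends an exact reconciliation message of capacity $2k$. If it decodes, Bob outputs $S_A$.
\item Alice sends the message of Lemma~\ref{lem:scale}, which gives Bob an estimate $\hat r$. She performs the next two steps for every power of two $\hat r\in[1,Xnd\Delta]$, and Bob uses the copy for his estimate.
\item The parties draw a quadtree with $R_0=\hat r/(k\Xi^2)$ and move each point to the center of its level $A_0$ cell.
\item They draw the family $\mathcal N$ of Lemma~\ref{lem:estimate} with $L=\lceil\Xi^2\rceil$. Alice sends an exact reconciliation message of capacity $k\Xi^{O(1)}$ for the tokens (Lemma~\ref{lem:prune}) of the cells in $\mathcal N$.
\item Bob groups the occupied roots into pieces with portals (Lemma~\ref{lem:portals}). For each piece $P$ and each demand $\tau_P$ on its portals with entries in $[-n,n]$, he computes the estimate $\widetilde G_P(\tau_P)$ of Lemma~\ref{lem:estimate}.
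\item Bob minimizes $\sum_P\widetilde G_P(\tau_P)+\en{\sum_P\tau_P-\sigma}$ over these demands and over all $\sigma$ consisting of $k$ corners of occupied roots minus $k$ of his own points. He deletes those points from $S_B$, and for each chosen corner he inserts a point of $[\Delta]^d$ lying in its root.
\end{itemize}
\end{algorithm}

\begin{theorem}\label{thm:main}
Fix $\epsilon>0$ and $p\in[1,2]$. There is a one message protocol on $([\Delta]^d,\ell_p)$ that achieves
\[\EMD(S_A,S_B')\le(1+\epsilon)\,\EMD_k(S_A,S_B)\]
with probability at least $3/4$. For a constant $C=C(\epsilon,p)$, it uses
\begin{enumerate}
\item[(i)] $O\big(k\,2^{C(\log n\log(d\log n))^{3/4}}\log^2(nd\Delta)\big)$ bits if $p=1$ and $\log d\le\log^{1/3}n$;
\item[(ii)] $O\big(k\,(d\log^9n+2^{C(\log n\log\log n)^{3/4}})\log^2(nd\Delta)\big)$ bits if $p>1$, for every $d$.
\end{enumerate}
\end{theorem}

Before turning to the proof we record the high dimensional case, in which the term $d\log^9n$ dominates.

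\begin{corollary}
If $n\le\poly(d)$, then for every fixed $\epsilon>0$ there is a one message $(1+\epsilon)$ approximation on $([\Delta]^d,\ell_2)$ that uses $kd\cdot\poly\log(d\Delta)$ bits.
\end{corollary}

The proof rests on four lemmas, which are proved in the appendices. The first step of the protocol settles the case $r=0$, so we assume $r\ge1$.

\begin{lemma}\label{lem:scale}
A message of $O(kd\log^2(nd\Delta)\log n)$ bits gives Bob a power of two $\hat r$ such that $r\le\hat r\le Xr$ with probability at least $0.98$.
\end{lemma}

Condition on this event, so that $k\Xi R_0=o(r)$. Moving the points to cell centers displaces them by at most $dR_0=o(r)$ in total. Let $\mu$ be Alice's counting measure minus Bob's after this move. For a cell $c$ let
\[\omega(c)=\sum_{c'\subseteq c}R_{c'}|\mu(c')|,\]
the sum being over cells of level at most $A_0$. Routing $\mu(c')$ between the center of each $c'\subsetneq c$ and the center of its parent shows that
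\begin{equation}\label{eq:tree}
\en{\mu|_c-\mu(c)\delta_{\ctr(c)}}\le d\,\omega(c)/2.
\end{equation}

Fix a matching that attains $r$. A point is \emph{loose} in a cell containing it if it is unmatched or its partner lies outside that cell. Let $\Gamma$ be the sum, over cells $c$ of level at most $A_0$, of $R_c$ times the number of points loose in $c$. That number is at least $|\mu(c)|$, so \eqref{eq:grid} gives
\begin{equation}\label{eq:gamma}
\sum_{\text{roots }c}\omega(c)\le\Gamma,\qquad \E\Gamma\le2(A_0+1)r+4kR_0=O(Ar).
\end{equation}

A root is \emph{occupied} if it contains a point of either party. The next lemma is applied to the corners of the occupied roots.

\begin{lemma}\label{lem:portals}
Let $Z$ be a set of at most $2n$ root corners. There is a random partition of $Z$ into pieces, and a map $\pi:Z\to Z$ taking at most $\Xi$ values on each piece (its portals), such that $\|u-\pi(u)\|_1\le\Xi R_0$ always, and for all $u,u'\in Z$,
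\[\E\big[\mathbf 1\{u,u'\text{ are in different pieces}\}\,(\|u-\pi(u)\|_1+dR_0)\big]\le\epsilon\|u-u'\|_1.\]
\end{lemma}

We identify a piece with the union of its roots. A \emph{demand} for $P$ is an integer measure on root corners with total mass $\mu(P)$. We can estimate the cost of meeting a demand on instances of the following kind.

\begin{definition}
A \emph{regular forest} consists of a finite family $T$ of cells of level at most $A$, called nodes, that is closed under ancestors; an integer measure $\mu'$ on the centers of its leaves; and weights $W(c)>0$ on its nodes. Writing $\omega'(c)=\sum_{c'\in T,\,c'\subseteq c}R_{c'}|\mu'(c')|$, we require for every node $c$ that:
\begin{enumerate}
\item[(R1)] $\omega'(c)\le W(c)$ and $\sum_{c'\in T,\,c'\subseteq c}W(c')\le XW(c)$;
\item[(R2)] $W(c')/R_{c'}\le X^7\,W(c)/R_c$ for every node $c'\subseteq c$;
\item[(R3)] the support of $\mu'|_c$, and all nodes more than $3b$ levels below $c$ inside it, are at distance at least $X^{-4}R_c$ from $\partial c$.
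\end{enumerate}
The \emph{data} of a cell $c$ say whether $c\in T$ and, if so, give $\mu'(c)$ and $W(c)$. For a union of roots $P$, let $W(P)$ be the total weight of the root nodes in $P$.
\end{definition}

Write $G_P(\tau)=\en{\mu|_P-\tau}$ and $G'_P(\tau)=\en{\mu'|_P-\tau}$. Part (b) of the next lemma says that pruning nearly preserves differences of costs.

\begin{lemma}\label{lem:prune}
Using public coins, each party can attach a set of tokens of $O(d\log(nd\Delta))$ bits to every cell of level at most $A_0$, so that the following holds. Call the two differences of the parties' sets for $c$ the \emph{record} of $c$. It determines $\mu(c)$, and its expected size given the quadtree is at most $X^8\omega(c)/R_c$. With probability at least $0.95$, the records define a regular forest with $\mu'(c)=\mu(c)$ for all roots. The data of each cell are determined by the records of that cell and its ancestors, and:
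\begin{enumerate}
\item[(a)] the root nodes have total weight at most $X^4r$, and $\sum_{\text{roots }c}\en{(\mu-\mu')|_c}=O(r)$;
\item[(b)] for every partition into pieces and all demands $\tau_P,\tau'_P$,
\[\sum_P\big(G_P(\tau'_P)+G'_P(\tau_P)\big)\le(1+\epsilon)\sum_P\big(G_P(\tau_P)+G'_P(\tau'_P)\big)+o(r).\]
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:estimate}
For each integer $L\ge1$ there is a random family $\mathcal N$ of cells, chosen without reference to the input, that contains the roots, is closed under ancestors, and satisfies
\[\Pr[c\in\mathcal N]\le L\,\Xi^{O(1)}R_c/R_0.\]
For every regular forest, union of roots $P$, and measure $\tau$ on root corners of total mass $\mu'(P)$, the data of the cells in $\mathcal N$ and the coins used to draw $\mathcal N$ determine a number $\widetilde G_P(\tau)$ such that, with probability at least $1-2^{-L}$,
\[|\widetilde G_P(\tau)-G'_P(\tau)|\le O(\epsilon)\,G'_P(\tau)+X^{-5}W(P).\]
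\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
We start with the communication. By \eqref{eq:gamma}, the expected total size of the records of the cells in $\mathcal N$ is at most
\[\E\sum_c\Xi^{O(1)}\frac{R_c}{R_0}\cdot\frac{X^8\omega(c)}{R_c}\le\Xi^{O(1)}\frac{(A_0+1)\E\Gamma}{R_0}=k\,\Xi^{O(1)}.\]
With $100$ times this capacity, Bob recovers them with probability at least $0.99$. There are $O(\log(nd\Delta))$ values of $\hat r$, and $d\log n\le\Xi$, which gives the stated bound. Bob knows the occupied roots, because each either contains one of his points or has $\mu(c)\ne0$.

There are at most $2n(2n+1)^{\Xi}$ pairs $(P,\tau_P)$. They and the forest are independent of the coins of Lemma~\ref{lem:estimate}, so all the estimates are accurate with probability $1-o(1)$.

Next we exhibit a good solution. Take every point that is unmatched or whose partner is in another piece, and move it to the portal that $\pi$ assigns to its root. Let $\tau_P^*$ be the signed sum of the moved points of $P$. Let $\sigma^*$ consist of the root corners of Alice's unmatched points minus Bob's unmatched points. Put
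\[G_*=\sum_PG_P(\tau_P^*),\qquad G'_*=\sum_PG'_P(\tau_P^*),\qquad K_*=\en{\textstyle\sum_P\tau_P^*-\sigma^*}.\]
The fixed matching provides flows for all these terms. They pay for each matched pair once and for each move at most twice, apart from $o(r)$ for rounding to centers and corners. The moves of unmatched points total $O(k\Xi R_0)=o(r)$. By Lemma~\ref{lem:portals} and \eqref{eq:grid}, the other moves have expected total length at most $2\epsilon r$. So with probability at least $0.99$,
\[G_*+K_*\le(1+O(\epsilon))r,\]
and then $G'_*=O(r)$ by Lemma~\ref{lem:prune}(a).

Let $G$, $G'$ and $K$ be the same three quantities for Bob's minimizer. His choice and the accuracy of the estimates give
\[(1-O(\epsilon))G'+K\le(1+O(\epsilon))G'_*+K_*+2r/X.\]
Hence $G'=O(r)$ and $G'+K\le G'_*+K_*+O(\epsilon r)$. Lemma~\ref{lem:prune}(b) now gives $G+G'_*\le G_*+G'+O(\epsilon r)$. Adding these two inequalities,
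\[\en{\mu-\sigma}\le G+K\le G_*+K_*+O(\epsilon r)\le(1+O(\epsilon))r.\]
Passing from $\mu-\sigma$ to the actual sets costs $O(kdR_0)=o(r)$. The failure probabilities add up to less than $0.1$.
\end{proof}

Part (ii) follows by a random projection to $\ell_1^{O(\log n)}$, together with a short extra message that lets Bob lift the inserted points back. The details are in Appendix~\ref{app:missing}.

\section{Small Grids}\label{sec:small}

On a small grid, either the outliers are negligible or the entire difference has a short description.

\begin{theorem}\label{thm:small}
For every $p\in[1,\infty]$ and $0<\epsilon\le1$ there is a polynomial time, one message protocol on $([\Delta]^d,\ell_p)$ that uses $O(\epsilon^{-1}kd\Delta\log(2d)\log(nd\Delta))$ bits and achieves the ratio $1+\epsilon$ with probability at least $1-1/n$.
\end{theorem}

\begin{proof}
Fix a balanced binary tree whose leaves are the $d$ coordinates. For each point we label this tree from the bottom up. A leaf is labeled with the value of its coordinate. An internal vertex is labeled with hashes of its children's labels, using an independent $O(\log(nd))$ bit hash function for each vertex. Except with probability $n^{-2}$, no two distinct labels at the same vertex collide. Each party forms the multiset of all its (vertex, label) pairs.

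Alice sends an exact reconciliation message of capacity $2t(\lceil\log d\rceil+1)$, where $t=\min(nd,\lceil kd(1+\Delta/\epsilon)\rceil)$. If it decodes, Bob expands each of her root labels downwards by looking up hashes, and outputs $S_A$. Otherwise he outputs $S_B$.

If $r\ge k\Delta d^{1/p}/\epsilon$, then $\EMD(S_A,S_B)\le r+k\Delta d^{1/p}\le(1+\epsilon)r$, so both outputs are acceptable. Suppose $r$ is smaller. Two grid points differ in at most $\|x-y\|_1\le d^{1-1/p}\|x-y\|_p$ coordinates. Pairing the unmatched points arbitrarily therefore gives a perfect matching with at most $t$ differing coordinates in all. Each affects at most $\lceil\log d\rceil+1$ labels of each party, so the message decodes.
\end{proof}

\begin{corollary}
On $\{0,1\}^d$ with the Hamming metric, the ratio $1+\epsilon$ is achievable in polynomial time with one message of $O(\epsilon^{-1}kd\log(2d)\log(nd))$ bits.
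\end{corollary}

\section{Conclusion}

In Euclidean space of any dimension, one message of nearly optimal length achieves any fixed ratio above $1$. The statement one would most like is stronger: ratio $1+\epsilon$, polylogarithmic overhead and polynomial time, for every $\ell_p$. We have proved that only when $\Delta$ is polylogarithmic. For general $\Delta$, our decoder searches exhaustively, our overhead is $n^{o(1)}$ unless $d$ is large, and we do not cover $p>2$ or $\ell_1$ in very high dimension. We do not know whether any of these limitations is necessary.

\appendix

\section{Missing Proofs from the EMD Model}\label{app:missing}

\begin{proof}[Proof of Lemma~\ref{lem:scale}]
Take a separate quadtree whose sides are the powers of two from $1$ up to the first one exceeding $400nd\Delta$. For each side $R$, let $t(R)$ be half the $\ell_1$ distance between the parties' vectors of cell counts. Thus $2t(R)$ is the size of the symmetric difference of their multisets of cells.

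Alice sends a second moment sketch \cite{AMS} of the indicator vector of her multiset. With $O(\log n\log\log(nd\Delta))$ bits per side, Bob obtains $\tilde t\in[t(R),2t(R)]$ for all sides, with probability at least $0.99$. She also sends an exact reconciliation message of capacity $8k$ for each side. If $\tilde t\le4k$, Bob learns $t(R)$ exactly, and otherwise $t(R)-k\in[\tilde t/4,\tilde t]$. So he knows
\[r_0=2d\sum_RR\,(t(R)-k)^+\]
up to a factor of $4$.

The number $t(R)-k$ is at most the number of optimally matched pairs that are separated at side $R$. By \eqref{eq:grid} and nesting, with probability at least $0.995$ none is separated at any side $R\ge200r$. The sides $R\le r/n$ contribute at most $2r$ to the sum. Each of the other $O(\log n)$ sides contributes at most $r$ in expectation. So with probability at least $0.99$ we have $r_0=O(d\log n)\,r=o(Xr)$, and $t(R)\le k$ at the largest side.

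Conversely, match points greedily within cells, from small sides to large, until $k$ of each party remain. Pairs matched at side $1$ coincide. At most $(t(R)-k)^+$ pairs are matched at side $2R$, each at cost at most $2dR$. Hence $r\le r_0$, and Bob takes a power of two $\hat r\in[r_0,8r_0]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:portals}]
Let $\lambda_t=dR_0(\log n)^t$, and let $B(u,\lambda)$ be the closed ball in $Z$. The \emph{growth} of $u$ at $t\ge1$ is $\log(|B(u,\lambda_{t+1})|/|B(u,\lambda_{t-1})|)$. We use two observations.
\begin{itemize}
\item The growths of a point sum to at most $2\log(2n)$ over all $t$.
\item Suppose some points have growth at most $g$ at $t$, are pairwise more than $2\lambda_{t-1}$ apart, and lie in one ball $B(u,3\lambda_t)$. Then there are at most $2^g$ of them. Indeed, their balls of radius $\lambda_{t-1}$ are disjoint, and each holds at least a $2^{-g}$ fraction of $B(u,4\lambda_t)$.
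\end{itemize}

For a large constant $C_0$, put $Q=\lceil C_0\log^{5/8}n\rceil$, $g_1=4\log(2n)/Q$ and $g_2=\log^{3/4}n$. We run $b$ independent phases. In phase $i$, choose an integer $t$ uniformly from $((b-i)Q,(b-i+1)Q]$. Among the points of $Z$ with growth at most $g_1$ at $t$, take as \emph{centers} a maximal subset with pairwise distances above $\lambda_t$. Choose one radius uniformly from $[\lambda_t,2\lambda_t]$. In a random order, each center forms a piece from the unassigned points within that radius.

The portals of a piece are its center, together with a maximal subset, with pairwise distances above $2\lambda_{t-1}$, of its points of growth at most $g_2$. There are at most $1+2^{g_2}\le\Xi$ of them. A point left after the last phase is its own piece and portal. Let $\pi(u)$ be the nearest portal of the piece of $u$. Since $\log(2\lambda_{bQ}/R_0)=O(b\log^{5/8}n\log\log n)=o(\log\Xi)$, we have $\|u-\pi(u)\|_1\le\Xi R_0$.

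Fix $u\ne u'$ at distance $\delta\ge R_0$. In each phase $u$ has growth at most $g_1$ with probability at least $1/2$, and it is then assigned. So both points are unassigned at the start of phase $i$ with probability at most $2^{1-i}$.

Given this and given $t$, the phase separates them with probability at most $(1+g_1)\delta/\lambda_t$. To see this we may assume $\delta\le\lambda_t$. Then at most $2^{g_1}$ centers can reach either point. Order them by distance to $\{u,u'\}$. The $m$th can separate the pair only if the radius falls in an interval of length at most $\delta$ and it precedes the $m-1$ closer centers. This has probability at most $\delta/(m\lambda_t)$, and we sum over $m$.

If the pair is separated in this phase, then $\|u-\pi(u)\|_1+dR_0\le3\lambda_{t-1}$, with an extra $2\lambda_t$ if the growth of $u$ at $t$ exceeds $g_2$. This also holds when $u$ is assigned later, because later phases use smaller scales. The growth exceeds $g_2$ with probability at most $2\log(2n)/(Qg_2)$. So the expectation in the lemma is at most
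\[2(1+g_1)\,\delta\left(\frac3{\log n}+\frac{4\log(2n)}{Qg_2}\right)+2^{-b}dR_0=\big(O(C_0^{-2})+o(1)\big)\delta,\]
which is at most $\epsilon\delta$ for a suitable $C_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
We use a stable projection, as in \cite{Indyk}. Let $\Phi$ be a $d'\times d$ matrix of independent symmetric $p$-stable variables with mean absolute value $1$, which is possible as $p>1$. For fixed $x$, the number $\|\Phi x\|_1/d'$ is distributed as $\|x\|_p$ times the average $\eta$ of $d'$ such absolute values.

Truncating these at a large constant and applying Hoeffding's inequality gives $\Pr[\eta<1-\epsilon]\le n^{-3}$ for some $d'=\Theta(\log n)$. By the law of large numbers in $L_1$, $\E(\eta-1)^+=o(1)$. So with probability at least $0.98$, the map $\Phi/d'$ shrinks no distance in $S_A\cup S_B$ below $1-\epsilon$ times its value, the optimal matching has image length at most $(1+\epsilon)r$, and all entries of $\Phi$ are $O(dd')$.

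Round the images to multiples of $\epsilon/d'$. Distinct input points are at distance at least $1$, so this adds a relative error of at most $\epsilon$. Up to scaling, the images now lie in a grid of side $\poly(nd\Delta)$, and we run Algorithm~\ref{alg:main} on them. Here $b=O(\log\log n)$ and $X=O(\log^4n)$.

With probability at least $0.9$, Bob obtains $k$ deletions and $k$ insertions of cost $(1+O(\epsilon))r$ in the image. Each inserted point is within $d'R_0=o(r/k)$ of the image of an input point. Replace each by any input point whose image is within $o(r/k)$ of it. Since distances between input points barely shrink, the resulting set has cost $(1+O(\epsilon))r$ in the original space. It therefore suffices for Bob to find such input points up to an $\ell_p$ error of $o(r/k)$.

For this, draw an independent grid of side $\hat r/(kX^2)$ in the image. Its cells have diameter $o(r/k)$, so input points sharing a cell are within $o(r/k)$ of each other in $\ell_p$. We show how Bob approximates an input point in every occupied cell. For each insertion he then uses the nearest occupied cell.

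By \eqref{eq:grid}, with probability at least $0.99$ at most $J=O(kX^2)$ points are loose in this grid, with respect to the original optimal matching. Exact reconciliation of capacity $J$ gives Bob Alice's cell counts. He only needs help with cells $c$ containing none of his points.

Hash the cells into $100J$ buckets. Alice sends the sum of her original vectors in each bucket, and Bob subtracts his own. With probability at least $0.99$, no other cell with a loose point shares the bucket of $c$. The remaining cells consist of whole matched pairs, and their contribution to this bucket has expected norm at most $r/(100J)$. So with probability at least $0.98$, Bob obtains the centroid of Alice's points in $c$ to within $r/J$.

Repeat this $O(\log n)$ times, and choose the estimate with the least median distance to the others. With probability $1-o(1)$, its error is at most $3r/J=o(r/k)$ for every $c$. Rounding it to the nearest point of $[\Delta]^d$ at most doubles its distance to an input point. The extra communication is $O(Jd\log n\log(n\Delta))$ bits for each $\hat r$, in addition to the cell counts, which are within the bound of part (i).
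\end{proof}

\section{Pruning the Quadtree}

This section proves Lemma~\ref{lem:prune}. Call a cell of level $a\ge2b$ a \emph{border cell} if it touches the boundary of its level $a-2b$ ancestor. Given the grid at level $a$, which determines $\omega$ on that level, each cell is a border cell with probability at most $2d/X^2$. By \eqref{eq:gamma} and Markov's inequality, with probability at least $0.98$,
\begin{equation}\label{eq:border}
\Gamma=O(Ar),\qquad d\sum_{\text{border }c}\omega(c)=O(d^2A^2r/X^2)=o(r).
\end{equation}
We condition on a quadtree with these properties.

\paragraph{Records.} A party holding $S$ attaches two kinds of tokens to a cell $c$.

First, for each $c'\subseteq c$ of level at most $A_0$ and each $1\le t\le|S\cap c'|$, it keeps the token $(c,c',t)$ with probability $\min(1,X^7R_{c'}/R_c)$. The coins are public and independent for distinct tokens. Before sampling, the parties differ in $|\mu(c')|$ tokens for $c'$, so the record determines $\mu(c)$. Give each differing token the weight $R_{c'}$ divided by its probability, and let $\tw(c)$ be the total. This is an unbiased estimate of $\omega(c)$, and each of its random terms is $0$ or $X^{-7}R_c$. By a Chernoff bound over the at most $2n(A_0+1)$ cells that contain points, with probability $1-o(1)$,
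\begin{equation}\label{eq:conc}
|\tw(c)-\omega(c)|\le\omega(c)/2+X^{-6}R_c\quad\text{for all }c.
\end{equation}

Second, for $i=1,\dots,2A_0$, draw $\xi$ uniformly from $[0,R_c/X)^d$. Define a \emph{rounding} of $c$ by sending $x$ to the center of the cell of side $R_c/X$ that contains $x+\xi$, and then clamping each coordinate to the range of such centers inside $c$. A rounding moves points by at most $2dR_c/X$. By \eqref{eq:grid} it does not increase distances in expectation, and it separates $x$ from $y$ with probability at most $X\|x-y\|_1/R_c$. The party's tokens encode the multiset of images of its points, tagged with $(c,i)$. The record thus gives the image $\mu_{c,i}$ of $\mu|_c$. Applying the rounding to the flow in \eqref{eq:tree} shows that
\begin{equation}\label{eq:round}
\E\|\mu_{c,i}\|_1\le|\mu(c)|+dX\omega(c)/R_c\le2dX\omega(c)/R_c.
\end{equation}
The expected size of the record is at most $(X^7+4A_0dX)\omega(c)/R_c\le X^8\omega(c)/R_c$.

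\paragraph{The forest.} Descend from the roots to level $A_0$, and \emph{stop} at a cell $c$ under the first of these rules that applies.
\begin{enumerate}
\item If $\tw(c)\le X^{-5}R_c$, then $c$ is \emph{sparse}, and we replace $\mu|_c$ by zero.
\item If $c$ is a border cell, we move its mass to its center.
\item If $\tw(c)/R_c>X^5\,\tw(o)/R_o$ for some ancestor $o$, then $c$ is \emph{dense}, and one such $o$ is its \emph{owner}. We replace $\mu|_c$ by the first $\mu_{c,i}$ with $R_c\|\mu_{c,i}\|_1\le X^2\tw(c)/2$.
\end{enumerate}
By \eqref{eq:conc}, a sparse cell has $\omega(c)\le3X^{-5}R_c$, and hence $\mu(c)=0$. Every other visited cell has
\begin{equation}\label{eq:comp}
\omega(c)/3\le\tw(c)\le2\omega(c).
\end{equation}
By \eqref{eq:round}, each rounding of a dense cell is acceptable with probability at least $1/2$. So every dense cell has an acceptable rounding with probability $1-o(1)$.

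Let $\mu'$ be the resulting measure. The nodes are the visited cells that are not sparse, with weight $W=X^3\tw$, and the cells up to $b$ levels below a dense cell that meet the support of $\mu'$, with weight $W=\omega'$. The data of a cell depend only on the records along its chain of ancestors.

\paragraph{Regularity.} A dense cell has $\omega'\le X^2\tw$. So by \eqref{eq:comp}, a visited node has $\omega'(c)\le(1+2X^2)\omega(c)\le W(c)$. The nodes of one level inside it have total weight at most $2X^3\omega(c)+\omega'(c)\le7W(c)$. For a node strictly inside a dense cell, that total is at most $W(c)$. Since $7(A+1)\le X$, (R1) follows.

For (R2), compare $W(c')/R_{c'}$ with $W(c)/R_c$. The ratio is at most $X^5$ if $c'$ is visited and not stopped. It is at most $12X^5$ if $c'$ is stopped, by \eqref{eq:comp} for $c'$ and its parent. Descending inside a dense cell does not increase $W$, so it multiplies the ratio by at most $X$.

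For (R3), let $c'$ be a node more than $3b$ levels below $c$. Its ancestor $2b$ levels below $c$ has a node more than $b$ levels beneath it, so it was visited and not stopped. That ancestor is therefore not a border cell, and $c'$ is at distance at least $X^{-2}R_c$ from $\partial c$. The center of a leaf at most $3b$ levels below $c$ is at distance at least $X^{-3}R_c/2$.

\paragraph{Proof of (a).} The root nodes have total weight at most $2X^3\Gamma\le X^4r$. For the second claim, we sum $\en{(\mu-\mu')|_c}$ over the stopped cells. Border cells contribute $o(r)$, by \eqref{eq:tree} and \eqref{eq:border}. A sparse cell with no loose point contributes at most the length of the matched pairs inside it. The other sparse cells contribute at most $2dX^{-5}\Gamma=o(r)$.

A dense cell contributes at most the length of its internal pairs, plus their length after rounding, plus the displacement of its loose points. The chosen rounding is distributed as a random one conditioned on an event of probability at least $1/2$. So the rounded pairs have expected total length at most $2r+o(r)$, and total length $O(r)$ with probability at least $0.99$. The displacements total at most $2d\Gamma/X=o(r)$. This proves (a), and the failure probabilities add up to less than $0.05$.

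\paragraph{Proof of (b).} Form $\mu^\circ$ from $\mu$ by collapsing to their centers the cells stopped under rule 2, and also the border cells lying exactly $2b$ levels below a sparse cell. The latter have total mass zero. By \eqref{eq:tree} and \eqref{eq:border}, replacing $\mu$ by $\mu^\circ$ changes both sides of (b) by $o(r)$.

We claim that $\mu^\circ-\mu'$ is supported on disjoint \emph{dust} cells, and has total mass zero in each. Moreover, each dust cell has an owner $o$ containing it, lies at distance at least $X^{-2}R_o$ from $\partial o$, and
\begin{equation}\label{eq:dust}
\sum_{c\text{ owned by }o}R_c\le6X^{-5}R_o.
\end{equation}

The dense cells are dust. For them, \eqref{eq:dust} follows by summing $R_c<X^{-5}R_o\tw(c)/\tw(o)$ and using \eqref{eq:comp}. In particular they lie more than $3b$ levels below their owners, which gives the distance bound as in (R3).

Now let $o$ be sparse. Each support point of $\mu^\circ$ in $o$ lies in a maximal subcell of $o$ with nonzero $\mu$-mass. The parents of these subcells have mass zero and total side at most $2\omega(o)\le6X^{-5}R_o$. They lie within non-border cells $2b$ levels below $o$. The maximal ones among these parents are the dust owned by $o$. This proves the claim.

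Fix a piece $P$. Let $F$ and $F'$ be optimal flows of unit arcs for $\mu^\circ|_P-\tau_P$ and $\mu'|_P-\tau'_P$, and let $|F|$ denote total length. Take the arcs of $F$ and the reversed arcs of $F'$, and contract each dust cell to a vertex. The result is a flow for $\tau'_P-\tau_P$. It therefore contains arc-disjoint simple paths between root corners that also form a flow for $\tau'_P-\tau_P$.

Let $F_1\subseteq F$ and $F_1'\subseteq F'$ be the arcs on these paths. Undo the contraction, and close the gap at each passage through a dust cell with a straight arc. Let $F_2$ be the set of new arcs. With a minus sign denoting reversal, $F_1-F_1'+F_2$ is a flow for $\tau'_P-\tau_P$. Hence
\[(F\setminus F_1)+F_1'-F_2\qquad\text{and}\qquad(F'\setminus F_1')+F_1+F_2\]
are flows for $\mu^\circ|_P-\tau'_P$ and $\mu'|_P-\tau_P$, of total length $|F|+|F'|+2|F_2|$.

A path passes through each contracted vertex at most once. By \eqref{eq:dust}, its new arcs in the dust owned by $o$ have length at most $6dX^{-5}R_o$. It starts at a root corner, which is interior to no cell. So if it reaches that dust at all, it has length at least $X^{-2}R_o$ in the interior of $o$. The owners on one level are disjoint, and summing over levels and paths gives
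\[|F_2|\le6d(A+1)X^{-3}\,(|F|+|F'|+|F_2|).\]
Thus $2|F_2|\le\epsilon(|F|+|F'|)$, and summing over pieces proves (b). \qed

\section{Estimating the Cost of a Regular Forest}

This section proves Lemma~\ref{lem:estimate}. Restrict the forest to $P$, and write $\nu=\mu'|_P-\tau$. Note that \eqref{eq:tree} holds for $\mu'$ and $\omega'$ at every node. We express $\en\nu$ approximately as the value of a game, give an iteration that estimates this value, and then show that the iteration reads few cells.

\subsection{A Multiscale Game}

Let $\kappa=7b$, $B=\lceil1/\epsilon\rceil$, $\zeta=2dX^{-7}$, and $H=\lceil(A+1)/(B\kappa)\rceil+1=\Theta(\log n/b)$. Choose $a_1$ uniformly from $\{\kappa,2\kappa,\dots,B\kappa\}$, and put $a_j=a_1+(j-1)B\kappa$. Then $a_H\ge A+1$.

The measure $\nu$ lives on the lattice of corners of level $A+1$ cells. In this section an \emph{arc} joins two neighboring lattice points, has one of the $2d$ signed coordinate directions $v$, and belongs to the cells that contain its midpoint. Let $\partial f(e)$ be the difference quotient of $f$ along the arc $e$.

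The game has $H$ \emph{tiers}. Tier $1$ has a single \emph{agent}, which covers all of space. For $j\ge2$, the agents of tier $j$ are the nodes at level $a_{j-1}-\kappa$. Tier $j\ge2$ also has a \emph{variable} $q_{c,v}\in[0,XW(c)]$ for each node $c$ at level $a_{j-1}+\kappa$ and each direction $v$. It represents an amount of flow in $c$ in that direction. The \emph{inputs} of a tier $j$ agent are the nodes at level $a_j+\kappa$ inside it.

An \emph{action} of a tier $j$ agent $\alpha$ consists of the following.
\begin{itemize}
\item A function $f$ on the lattice points in the closure of $\alpha$. In tier $1$ it is $1$-Lipschitz. In other tiers it is $2$-Lipschitz with $|f|\le X^{-6}R_\alpha$.
\item For each tier $j$ variable $(c,v)$ in $\alpha$, a price $g_{c,v}\in[-2,2]$ that is at least $\partial f(e)$ for every arc $e$ in $c$ of direction $v$.
\item For each input $c$, a vector $g_c\in[-2,2]^d$ such that $|\partial f(e)-\ip{g_c,v}|\le\zeta$ for every $v$ and every arc $e$ in $c$ of direction $v$. Each variable $(c',v)$ of a later tier with $c'\subseteq c$ gets the price $\ip{g_c,v}$.
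\end{itemize}
The agent gives all other variables the price $0$.

Let $\mu_\alpha=\nu$ in tier $1$, and $\mu_\alpha=\mu'|_\alpha$ otherwise. Let $\bar\mu_\alpha$ be $\mu_\alpha$ with the mass of each input moved to its center. By (R3), no input contains a root corner. The \emph{reward} of the action is
\[\beta_\alpha=\ip{f,\bar\mu_\alpha}+\sum_{\text{inputs }c}\ip{g_c,\dip(c)},\qquad
\dip(c)=\sum_{c'\in T,\ c'\subsetneq c}\mu'(c')\big(\ctr(c')-\ctr(\text{parent of }c')\big).\]
Following lattice paths between these centers shows that
\begin{equation}\label{eq:reward}
|\beta_\alpha-\ip{f,\mu_\alpha}|\le\zeta d\sum_{\text{inputs }c}\omega'(c).
\end{equation}
Outside tier $1$, the bounds on $f$ and \eqref{eq:tree} also give
\begin{equation}\label{eq:size}
|\ip{f,\mu_\alpha}|\le2d\,\omega'(\alpha),\qquad|\ip{f,\bar\mu_\alpha}|\le2d\,\omega'(\alpha).
\end{equation}

For a choice $y$ of all the actions, let $\beta_j$ be the total reward of tier $j$, and let $g_j$ be its vector of prices. Define
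\[\mathcal L(q,y)=\|q\|_1+\sum_{j=1}^H\big(\beta_j-\ip{g_j,q}\big),\qquad\val=\min_q\max_y\mathcal L(q,y).\]
The rewards and prices range over a compact convex set containing $0$. So there is a saddle point $(q^*,y^*)$, and $\|q^*\|_1=\mathcal L(q^*,0)\le\val$.

\begin{lemma}\label{lem:game}
$|\E_{a_1}\val-\en\nu|\le5\epsilon\en\nu+O(X^{-6})W(P)$.
\end{lemma}

\begin{proof}
The errors in \eqref{eq:reward} total at most $H\zeta dW(P)=O(X^{-6})W(P)$.

\emph{Lower bound.} Let $f:\R^d\to\R$ be $1$-Lipschitz with $\ip{f,\nu}=\en\nu$. Let $I_af$ be its multilinear interpolation from the corners of level $a$ cells. Each partial derivative of $I_af$ is an average of difference quotients of $f$, so $I_af$ is $1$-Lipschitz in $\ell_1$. Within a level $a$ cell, its second derivatives are at most $2/R_a$ in absolute value. Also $|I_af-f|\le dR_a/2$.

Let tier $1$ play $f_1=I_{a_1}f$, and let tier $j\ge2$ play $f_j=I_{a_j}f-I_{a_{j-1}}f$. Then $|f_j|\le dX^{-7}R_\alpha$ for $j\ge2$. For an input $c$ take $g_c=\nabla f_j(\ctr(c))$, which is valid because each partial derivative stays within $(4/R_{a_j})(dR_c/2)=\zeta$ of its value at the center. Take the prices $g_{c,v}$ as small as allowed.

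For $j\ge2$, the function $f_j$ vanishes at the corners of level $a_{j-1}$. These include the root corners and the centers of all leaves above the agents of tier $j$. So the terms $\ip{f_j,\mu_\alpha}$ add up to $\sum_j\ip{f_j,\nu}=\ip{I_{a_H}f,\nu}=\en\nu$.

Consider a variable $(c,v)$ of tier $i$, and let $e$ be an arc attaining its tier $i$ price. Its total price is at most $\sum_{j\le i}\partial f_j(e)+H\zeta\le1+H\zeta$. After dividing all actions by $1+H\zeta$, every variable has a nonnegative coefficient in $\mathcal L$. Hence $\val\ge(1-o(1))\en\nu-O(X^{-6})W(P)$.

\emph{Upper bound.} Take an optimal flow for $\nu$ along arcs, and let $\phi_e$ be the weight of $e$ times its length. Then $\sum_e\phi_e=\en\nu$, and $\ip{f,\nu}=\sum_e\phi_e\partial f(e)$ for every $f$. Call a cell $c$ \emph{overloaded} if it is not a node or if $\sum_{e\in c}\phi_e>XW(c)$. The \emph{depth} of an arc is the least level of an overloaded cell containing it, which is at most $A+1$.

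For a variable of tier $j$, let $q_{c,v}$ be the total $\phi$ of the arcs in $c$ with direction $v$ and depth in $(a_{j-1}+\kappa,a_j+\kappa]$. If this is nonzero then $c$ is not overloaded, so $q$ is feasible. The variables of tiers $j$ and later account for exactly the arcs of depth above $a_{j-1}+\kappa$.

Fix any actions. Call an arc \emph{deep} for an agent of tier $j\ge2$ if it lies in that agent and has depth above $a_{j-1}+\kappa$. For tier $1$, use depth above $a_1+\kappa$. By \eqref{eq:reward} and the constraints on prices, the agent $\alpha$ contributes to $\mathcal L$ at most
\begin{equation}\label{eq:contrib}
\ip{f,\mu_\alpha}-\sum_{e\text{ deep for }\alpha}\phi_e\,\partial f(e),
\end{equation}
up to errors that total $H\zeta\en\nu+O(X^{-6})W(P)$. There are three cases.

In tier $1$, \eqref{eq:contrib} is at most the total $\phi$ of the arcs that are not deep. This is $\en\nu-\|q\|_1$.

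Suppose $j\ge2$ and $\alpha$ lies in an overloaded node. Then no arc is deep, and \eqref{eq:contrib} is at most $2d\omega'(\alpha)$. The maximal overloaded nodes have total weight at most $\en\nu/X$. By (R1), such agents contribute at most $2dH\en\nu/X=o(\en\nu)$ over all tiers.

Otherwise every arc in $\alpha$ has depth above $a_{j-1}-\kappa$. Let $\tilde f$ be $f$ truncated to absolute value at most twice the distance to $\partial\alpha$, and extend it by zero. It is $2$-Lipschitz and vanishes at the root corners. Deep arcs lie in nodes $2\kappa$ levels below $\alpha$. So by (R3), $\tilde f=f$ on the support of $\mu_\alpha$ and at both ends of every deep arc. Thus $\ip{f,\mu_\alpha}=\ip{\tilde f,\nu}=\sum_{e\in\alpha}\phi_e\partial\tilde f(e)$. It follows that \eqref{eq:contrib} is at most twice the total $\phi$ of the arcs in $\alpha$ with depth in $(a_{j-1}-\kappa,a_{j-1}+\kappa]$.

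Depths do not depend on $a_1$, and a given depth lies in such a window for at most two of the $B$ choices of $a_1$. The last case therefore contributes at most $4\epsilon\en\nu$ in expectation.
\end{proof}

\subsection{Solving the Game}

We first explain how to estimate a sum over a subtree. In one \emph{sample}, every cell tosses a fair coin. A cell $c'\subseteq c$ is \emph{reached} from $c$ if all cells on the way down, excluding $c$ and including $c'$, show heads. This has probability $R_{c'}/R_c$.

Suppose $|h(c')|\le KW(c')$ on the nodes. The sum of $h(c')R_c/R_{c'}$ over the reached nodes is an unbiased estimate of the sum of $h$ over all nodes in $c$. Grouping pairs of nodes by their least common ancestor $u$, and using (R1) and (R2), its second moment is at most
\begin{equation}\label{eq:variance}
\sum_{u\subseteq c}\frac{R_c}{R_u}\big(KXW(u)\big)^2\le K^2X^9W(c)\sum_{u\subseteq c}W(u)\le K^2X^{10}W(c)^2.
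\end{equation}

Each variable is updated by the following rule. The negative term $-w_N$ in its guarantee will pay for the agents' use of changing weights.

\begin{lemma}\label{lem:scalar}
Let $w_0,\gamma,D>0$, and let $m_s,\delta_s$ be real numbers with $|\gamma\delta_s|\le1/2$. Starting from $z_0=u_0=0$, put
\begin{gather*}
x_s=\min(z_{s-1}+\gamma m_s,D),\qquad u_s=\max(u_{s-1},x_s),\qquad z_s=x_s+\gamma\delta_s,\\
w_s=w_0e^{u_s},\qquad q_s=2w_0e^{2x_s-u_s}.
\end{gather*}
Then $w_s$ is nondecreasing and $q_s\le2w_s\le2w_0e^D$. For every $q\in[0,2w_0e^D]$,
\[\gamma\sum_{s=1}^N(q-q_s)(m_s+\delta_s)\le(D+1)q+2w_0-w_N+4\gamma^2\sum_{s=1}^Nw_s\delta_s^2.\]
\end{lemma}

\begin{proof}
The first claims hold because $u_s$ is nondecreasing and $x_s\le u_s\le D$. The function $\Psi(x,u)=w_0(e^u+e^{2x-u})$ is convex. At $(x_s,u_s)$ its $x$-derivative is $q_s$. Its $u$-derivative there vanishes whenever $u_s\ne u_{s-1}$, since then $u_s=x_s$. So
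\[\Psi(x_s,u_s)-\Psi(z_{s-1},u_{s-1})\le q_s(x_s-z_{s-1}).\]
From $e^t\le1+t+t^2$ for $|t|\le1$ we get $\Psi(z_s,u_s)-\Psi(x_s,u_s)\le q_s\gamma\delta_s+4w_s\gamma^2\delta_s^2$. Summing both inequalities over $s$,
\[\sum_sq_s(z_s-z_{s-1})\ge w_N-2w_0-4\gamma^2\sum_sw_s\delta_s^2.\]
Also $\sum_sq(z_s-z_{s-1})=qz_N\le(D+1)q$. Finally $\gamma(m_s+\delta_s)\ge z_s-z_{s-1}$, with equality unless $x_s=D$, in which case $q_s\ge q$. Hence $\gamma(q-q_s)(m_s+\delta_s)\le(q-q_s)(z_s-z_{s-1})$, and the lemma follows.
\end{proof}

Set
\[D=10b,\qquad\gamma=\frac1{16H^{3/2}},\qquad\theta=8\gamma H,\qquad N=\left\lceil\frac{3(D+1)}{\gamma\epsilon}\right\rceil=\Theta(bH^{3/2}),\]
and let $M$ be a sufficiently large constant power of $X$. For the variable $(c,v)$, choose $w_0$ so that $2w_0e^D=XW(c)$. Write $q^s,w^s$ for the vectors of values at step $s$, and $\|g\|_w^2=\sum_iw_ig_i^2$. By (R1), $\|w^0\|_1\le X^{-7}W(P)$. All actions start at zero. Step $s=1,\dots,N$ proceeds as follows.
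\begin{enumerate}
\item Each variable computes its entries of $q^s$ and $w^s$, taking $m_s$ to be its entry of $\sum_jg_j^{s-1}$ minus $1$.
\item Draw a uniform tier $j_s$ and, independently, $M$ fresh samples.
\item Each agent of tier $j=j_s$ estimates, for each of its inputs $c$, the vector $\dip(c)$ and the totals of $q^s$ and of $w^s$ over the later variables in $c$ of each direction. It does this by averaging over the $M$ samples. With these estimates in place of the true values, it chooses an action maximizing its part of
\[\beta_j-\ip{g_j,q^s}-\theta\|g_j-g_j^{s-1}\|_{w^s}^2.\]
Ties are broken by a fixed rule. The other tiers keep their actions.
\item Each variable takes $\delta_s$ to be its entry of $H(g^s_{j_s}-g^{s-1}_{j_s})$. Note that $|\gamma\delta_s|\le1/4$.
\end{enumerate}
With $\beta_j^s$ denoting the true rewards of the chosen actions, let
\[V=\frac1N\sum_{s=1}^N\Big(\|q^s\|_1+H\big(\beta^s_{j_s}-\ip{g^s_{j_s},q^s}\big)\Big).\]

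\begin{lemma}\label{lem:solve}
For every $a_1$, $|\E V-\val|\le\epsilon\,\val+O(X^{-7})W(P)$.
\end{lemma}

\begin{proof}
Let $\hat y^s$ consist of the actions that each tier would choose at step $s$ if it were drawn, with prices $\hat g_j^s$. The tier $j_s$ is independent of $\hat y^s$ and of the past, which determines $q^s$ and $w^s$. So $N\,\E V=\sum_s\E\mathcal L(q^s,\hat y^s)$. Put
\[Y=4\gamma H^2\sum_s\E\|g^s_{j_s}-g^{s-1}_{j_s}\|^2_{w^s},\qquad Z=\frac{\E\|w^N\|_1}{2\gamma},\]
\[\rho=\frac{(D+1)\val+2\|w^0\|_1}{\gamma}+NX^{-7}W(P).\]

Averaged over $j_s$, the vector of the numbers $m_s+\delta_s$ is $\sum_j\hat g_j^s-\mathbf 1$. Its inner product with $q^*-q^s$ is $\mathcal L(q^s,\hat y^s)-\mathcal L(q^*,\hat y^s)$, which is at least $\mathcal L(q^s,\hat y^s)-\val$. Summing Lemma~\ref{lem:scalar} over the variables gives
\begin{equation}\label{eq:primal}
N(\E V-\val)\le\rho+Y-2Z.
\end{equation}

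Each agent maximizes a concave quadratic over a convex set. If its estimates were exact, the first order optimality conditions would give
\[\mathcal L(q^s,y^*)-\mathcal L(q^s,\hat y^s)\le\theta\sum_j\Big(\|g_j^*-g_j^{s-1}\|^2_{w^s}-\|g_j^*-\hat g_j^s\|^2_{w^s}-\|\hat g_j^s-g_j^{s-1}\|^2_{w^s}\Big).\]
This inequality does hold with the estimates substituted, and they enter it linearly with bounded coefficients. Each estimated sum has terms bounded by $XW(c')$ and fixed before the samples are drawn. By \eqref{eq:variance}, restoring the true values therefore costs at most $X^{O(1)}W(P)/\sqrt M\le X^{-7}W(P)$ in expectation.

Let $U^s=\sum_j(g_j^*-g_j^s)^2$, squared entrywise, so that $0\le U^s\le16H$. The first two terms in the parentheses, summed over $j$, have the same expectation as $H\ip{w^s,U^{s-1}-U^s}$. Since $w^s$ is nondecreasing, summation by parts gives $\sum_s\ip{w^s,U^{s-1}-U^s}\le16H\|w^N\|_1$. Using $\mathcal L(q^s,y^*)\ge\val$, $16\theta H^2=1/(2\gamma)$ and $\theta H=8\gamma H^2$, we get
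\begin{equation}\label{eq:dual}
N(\val-\E V)\le\rho+Z-2Y.
\end{equation}

Adding \eqref{eq:primal} and \eqref{eq:dual} shows that $Y+Z\le2\rho$. Both are nonnegative, so $|\E V-\val|\le3\rho/N$. The choice of $N$ completes the proof.
\end{proof}

It remains to estimate $V$. The terms $\ip{f,\bar\mu_\alpha}$ of the tier $1$ agent are known to that agent, and each is at most $\en\nu+dW(P)$ in absolute value. The rest of $V$ is a sum over nodes. To a node $c$ we assign the terms of its variables, its summands in the vectors $\dip(\cdot)$, and, if it is an agent, its terms $\ip{f,\bar\mu_c}$. By (R1) and \eqref{eq:size}, their total is at most $X^{O(1)}W(c)$ in absolute value. It can be computed from the data of $c$ and the histories of the agents that contain $c$.

In a final step $N+1$, with $j_{N+1}=1$ and $M$ fresh samples, the tier $1$ agent adds these terms exactly above its inputs and estimates their sum within each input. By \eqref{eq:variance}, the result $\widetilde V$ satisfies
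\begin{equation}\label{eq:final}
\E\widetilde V=\E V,\qquad\E\widetilde V^2\le X^{O(1)}\big(\en\nu+W(P)\big)^2.
\end{equation}

\subsection{The Cells That Must Be Read}

Let $h=\lceil4\sqrt N\rceil$. The sequence $j_1,\dots,j_N$ has a strictly decreasing subsequence of length $h$ with probability at most
\[\binom Nh\frac1{h!}\le\Big(\frac{e^2N}{h^2}\Big)^h\le2^{-h}.\]
In that case we read nothing and return $0$. Since $h/b\to\infty$, the Cauchy--Schwarz inequality and \eqref{eq:final} show that this changes the expectation by at most $X^{-7}(\en\nu+W(P))$. Fix $a_1$ and a sequence of tiers with no such subsequence.

The following definitions do not refer to the input. In them, every cell at an agent's level counts as an agent. We treat all cells as proper subcells of the tier $1$ agent, and assign it the side $R_0$.

At step $s$, an agent $\alpha$ of tier $j=j_s$ \emph{calls} a proper subcell $c$ if the level of $c$ is at most $a_j+\kappa$, or if $c$ is reached from its ancestor at that level in one of the samples of step $s$. This has probability at most
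\begin{equation}\label{eq:call}
M\,2^{(B+2)\kappa}R_c/R_\alpha=X^{O(1)}R_c/R_\alpha.
\end{equation}
A cell $c$ is \emph{needed at step $s$} if there are steps $s_0>\dots>s_i\ge s$ and agents $\alpha_0,\dots,\alpha_i$ with the following properties. The agent $\alpha_0$ is the tier $1$ agent, $\alpha_t$ calls $\alpha_{t+1}$ at step $s_t$ for each $t<i$, and $\alpha_i$ calls $c$ at step $s_i$. An agent that calls a cell also calls all cells strictly between the two. So the ancestors of a cell needed at step $s$ are needed at step $s$.

We claim that the data of the needed cells determine all actions of the tier $1$ agent, and all actions before step $s$ of each agent needed at step $s$. We use induction on the step $s'$ at which the action is chosen. Every cell that the agent calls at step $s'$ is needed at step $s'$, as we see by extending the agent's chain, or by starting a new chain in the case of tier $1$. The action depends on the agent's own data and previous action, on the data of the called cells, and on the values $q^{s'},w^{s'}$ of their variables. These values depend only on the cells' data and on earlier actions of the agents containing them. Each of those agents is in tier $1$ or is needed at step $s'$, so the inductive hypothesis applies. The same argument at step $N+1$ shows that the data of the needed cells determine $\widetilde V$.

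Now fix a cell $c$. Along a chain the tiers increase while the steps decrease, so $i\le h$. Hence there are at most $(N+2)^{h+1}$ choices of steps. The steps determine the agents, which must contain $c$. Different steps use independent samples, and the ratios of sides in \eqref{eq:call} telescope. Therefore
\[\Pr[c\text{ is needed}]\le\big((N+2)X^{O(1)}\big)^{h+1}\frac{R_c}{R_0}=2^{O(b\sqrt N)}\frac{R_c}{R_0}=\Xi^{O(1)}\frac{R_c}{R_0},\]
because $b\sqrt N=O\big(b^{3/2}(\log n/b)^{3/4}\big)=O\big((b\log n)^{3/4}\big)$.

\begin{proof}[Proof of Lemma~\ref{lem:estimate}]
By Lemmas~\ref{lem:game} and~\ref{lem:solve}, one run, including its choice of $a_1$, has expectation within $O(\epsilon)\en\nu+O(X^{-6})W(P)$ of $\en\nu$. By \eqref{eq:final} and Chebyshev's inequality, the mean of $X^{O(1)}$ independent runs is within $X^{-6}(\en\nu+W(P))$ of this expectation with probability at least $0.9$. Let $\widetilde G_P(\tau)$ be the median of $O(L)$ independent such means. Let $\mathcal N$ consist of the roots and all cells needed in some run. This family does not depend on the forest, on $P$ or on $\tau$, and a union bound over the runs gives the stated bound on $\Pr[c\in\mathcal N]$.
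\end{proof}

\end{document}
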